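\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\sD{{\mathfrak D}} \def\sE{{\mathfrak E}} \def\sH{{\mathfrak H}}
\def\sK{{\mathfrak K}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\cD{{\mathcal D}} \def\cG{{\mathcal G}} \def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}} \def\cP{{\mathcal P}} \def\cR{{\mathcal R}}
\def\cZ{{\mathcal Z}}
\def\bA{{\mathbf A}} \def\bB{{\mathbf B}} \def\bC{{\mathbf C}}
\def\bS{{\mathbf S}} \def\bU{{\mathbf U}} \def\bW{{\mathbf W}}
\def\wt{\widetilde} \def\f{\varphi} \def\e{\varepsilon}
\def\uphar{{\upharpoonright\,}}
\def\ran{{\rm ran\,}} \def\cran{{\rm \overline{ran}\,}}
\def\dom{{\rm dom\,}} \def\cspan{{\rm \overline{span}\,}}

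\keywords{Passive system, Kalman--Yakubovich--Popov inequality, Riccati
equation, de Branges--Rovnyak space, Hankel operator, shorted operator}
\subjclass[2020]{47A48, 47A56, 47A62, 47A63, 93B28}

\begin{document}
\title[Passive realizations and the KYP inequality]
{All minimal passive realizations of a Schur class function and the
Kalman--Yakubovich--Popov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the passive controllable and the passive minimal realizations
of an arbitrary operator-valued Schur class function, both up to unitary
similarity and up to similarity. The parameter is another Schur class
function $\theta$. Minimality and similarity are determined by the position
of the de Branges--Rovnyak space $\mathcal H(\theta)$ relative to the range
of a Hankel operator. For a controllable system this describes all bounded
nonnegative solutions of the Kalman--Yakubovich--Popov (KYP) inequality,
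and all unbounded ones for which the reachable vectors form a form core.
The Riccati equation holds exactly when $\theta(0)$ is injective. For an
arbitrary passive system we also give necessary and sufficient conditions
for uniqueness of the solution, and we find all strictly contractive
initial points from which the Riccati iteration converges to the minimal
solution.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\sH$, $\sM$, $\sN$ be separable complex Hilbert spaces. A bounded
operator
\[
T=\begin{pmatrix}A&B\\ C&D\end{pmatrix}:
\begin{pmatrix}\sH\\ \sM\end{pmatrix}\to\begin{pmatrix}\sH\\ \sN\end{pmatrix}
\]
defines a \textit{discrete time-invariant system} $\tau=\{T;\sH,\sM,\sN\}$
with trajectories
\[
x_{n+1}=Ax_n+Bu_n,\qquad y_n=Cx_n+Du_n,\qquad n\ge0 .
\]
The system is \textit{passive} if $T$ is a contraction and
\textit{conservative} if $T$ is unitary. Put
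\[
\cR_\tau={\rm span}\{A^nB\sM:n\ge0\},\quad \sH^c=\overline{\cR_\tau},\quad
\sH^o=\cspan\{A^{*n}C^*\sN:n\ge0\}.
\]
One calls $\tau$ \textit{controllable} if $\sH^c=\sH$, \textit{observable}
if $\sH^o=\sH$, \textit{minimal} if both hold, and \textit{simple} if
$\sH^c+\sH^o$ is dense. It is a \textit{realization} of $\Theta$ if
$\Theta(\lambda)=D+\lambda C(I-\lambda A)^{-1}B$ near the origin. Two
realizations are (\textit{unitarily}) \textit{similar} if $ZA_1=A_2Z$,
$ZB_1=B_2$, $C_1=C_2Z$ for a boundedly invertible (unitary) operator $Z$.

The functions with a passive realization form the \textit{Schur class}
$\bS(\sM,\sN)$ of contraction-valued holomorphic functions in the unit
disk. Each of them has a simple conservative realization, unique up to
unitary similarity \cite{Br,SF}. Minimal passive realizations exist as
well, but two of them need not even be similar \cite{A1,AN2}. They are
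related to each other through the KYP inequality.

For a nonnegative selfadjoint operator $X$, possibly unbounded, write
$X[x]=\|X^{1/2}x\|^2$. We call $X$ a \textit{solution of the KYP
inequality} for $\tau$ if $\dom X^{1/2}$ is $A$-invariant and contains
$\ran B$, and
\begin{equation}\label{kyp}
d_X(x,u):=X[x]+\|u\|^2-X[Ax+Bu]-\|Cx+Du\|^2\ge0
\end{equation}
for all $x\in\dom X^{1/2}$, $u\in\sM$. It solves the \textit{Riccati
equation} if, in addition,
\begin{equation}\label{ric}
\inf_{u\in\sM}d_X(x,u)=0,\qquad x\in\dom X^{1/2}.
\end{equation}
We do not require $\ker X=\{0\}$. For observable $\tau$ this is automatic,
because $X[x]=0$ implies $Cx=0$ and $X[Ax]=0$. A solution is a \textit{core
solution} if $\cR_\tau$ is a core for $X^{1/2}$. For controllable $\tau$
every bounded solution is a core solution.

For a passive system the solutions in the operator interval $[0,I]$ were
studied by Yu.~Arlinski\u{\i} \cite{Arl} by means of the Kre\u{\i}n shorted
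operator $(\,\cdot\,)_\sH$ and the map
\begin{equation}\label{Rdef}
R(X)=I-\bigl(D_T^2+T^*(I-X)P_\sH T\bigr)_\sH\uphar\sH .
\end{equation}
His results include the following.

\begin{theorem}[\cite{Arl}]\label{old}
Let $\tau$ be passive and minimal.
\begin{enumerate}
\item The least solution $X_{\min}$ of \eqref{kyp} satisfies \eqref{ric}
and is the strong limit of $R^n(0)$.
\item For $I$ to be the only solution in $[0,I]$, the condition
$(D^2_T)_\sH=0$ is necessary but not sufficient.
\item This condition together with
\[
\ran\bigl((D^2_{P_\sN T})_\sH\bigr)^{1/2}\cap
\ran\bigl((D^2_{P_\sM T^*})_\sH\bigr)^{1/2}\subset
\ran\bigl((D^2_{T^*})_\sH\bigr)^{1/2}
\]
is sufficient but not necessary.
\end{enumerate}
\end{theorem}

D.Z.~Arov, M.A.~Kaashoek and D.R.~Pik \cite{AKP2,AKP3} treat minimal
realizations $\tau$ of Schur class functions which need not be passive.
Each solution $X$ gives a passive system $\tau_X$ through the contraction
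$(X^{1/2}x,u)\mapsto(X^{1/2}(Ax+Bu),Cx+Du)$. They denote by
${\rm RI}^\circ_\tau$ the set of core solutions for which $\tau_X$ is
minimal, and by ${\rm RE}^\circ_\tau$ the set of those which also satisfy
\eqref{ric}. They prove that ${\rm RI}^\circ_\tau$ has a least and a
greatest element and that the least one lies in ${\rm RE}^\circ_\tau$; see
\cite{BGH} for an approach through storage functions. Arov and Nudelman
\cite{AN1,AN2} found when all minimal passive realizations of $\Theta$ are
unitarily similar, or similar, in terms of a Hankel operator determined by
$\Theta$; see \cite{Lil} for Pontryagin spaces.

These results concern the extremal solutions, or the cases in which there
is only one class of realizations. The descriptions of whole families that
are known to us need further assumptions. In finite dimensions they go back
to Willems \cite{Wil}, and Anderson \cite{And} related the order of
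solutions to the corresponding spectral factors. Malinen \cite{Mal}
connects solutions of operator Riccati equations with inner factors under
stability and invertibility hypotheses. Bistable realizations of functions
with a pseudocontinuation are described by the Darlington method
\cite{A2,AR}.

In this paper $\Theta\in\bS(\sM,\sN)$ is arbitrary. Let
$\f\in\bS(\sM,\Omega)$ be its right defect function and let $\Gamma$ be the
Hankel operator just mentioned, with values in $H^2(\Omega)$; both are
recalled in Section~\ref{s2}. For $\theta\in\bS(\sE,\Omega)$ and an
$\sM$-valued polynomial $p=\sum\lambda^ju_j$ put
\begin{equation}\label{q}
q_\theta(p)=\|p\|^2-\|M^*_{\wt\Theta}\,p\|^2-\|M^*_{\wt\f\theta}\,p\|^2 .
\end{equation}
Here $M_\chi$ is multiplication by $\chi$ between Hardy spaces, and
$\wt\chi(\lambda)=\chi(\bar\lambda)^*$. Our main results, Theorems
\ref{main} and \ref{sol}, show that
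\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item up to unitary similarity, the passive controllable realizations of
$\Theta$ are exactly the systems $\tau_\theta$ determined by
$\|\sum A^jBu_j\|^2=q_\theta(p)$;
\item $\tau_\theta$ is minimal if and only if $\cH(\theta)\cap\ran\Gamma$
is dense in the de Branges--Rovnyak space $\cH(\theta)$;
\item the linear manifold $\cH(\theta)+\ran\Gamma$ is a complete similarity
invariant of $\tau_\theta$;
\item the formula $X[\sum A^jBu_j]=q_\theta(p)$ gives all core solutions of
\eqref{kyp} and \eqref{ric} for every controllable realization. In
particular it describes the sets ${\rm RI}^\circ_\tau$ and
${\rm RE}^\circ_\tau$, and the solutions in $[0,I]$ studied in \cite{Arl}.
\end{enumerate}
The criteria of Arov and Nudelman and the results on extremal solutions
follow at once. Next, for an arbitrary passive system, we replace parts (2)
and (3) of Theorem~\ref{old} by a necessary and sufficient condition
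(Theorem~\ref{uniq}). We also replace the initial point $0$ in part (1) by
an exact condition on a strictly contractive initial point
(Theorem~\ref{iter}); for the corresponding question about matrix Riccati
differential equations see \cite{CWW}. We do not parametrize the solutions
which are not determined by their values on $\cR_\tau$, and for initial
points of norm one our convergence condition is only necessary.

We use the following notation. For a contraction $K$, $D_K=(I-K^*K)^{1/2}$
and $\sD_K=\cran D_K$. The orthogonal projection onto a subspace
$\mathfrak L$ is $P_{\mathfrak L}$, and $S$ is multiplication by $\lambda$
in any Hardy space $H^2$. A function $\theta\in\bS(\sE,\Omega)$ is
\textit{reduced} if $\theta(\lambda)e\equiv0$ implies $e=0$. By
$\bS_0(\Omega)$ we denote the set of reduced functions, with $\sE$ an
arbitrary separable space, where $\theta$ is identified with $\theta V$ for
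constant unitary $V$. The zero function belongs to $\bS_0(\Omega)$, with
$\sE=\{0\}$. Two standard tools are needed.
\begin{enumerate}
\item Put $\Delta_\theta=I-M_\theta M_\theta^*$. The space
$\cH(\theta)=\ran\Delta_\theta^{1/2}$ with the range norm \cite{BR} is a
Hilbert space contractively contained in $H^2(\Omega)$, and
\begin{equation}\label{repr}
(\Delta_\theta f,g)_{\cH(\theta)}=(f,g)_{H^2},\qquad
f\in H^2(\Omega),\ g\in\cH(\theta).
\end{equation}
\item Leech's theorem \cite{Lee}: for Schur class functions $\theta,\eta$
with the same target space, $M_\eta M_\eta^*\le M_\theta M_\theta^*$ if and
only if $\eta=\theta\alpha$ with $\alpha$ in the Schur class. We then call
$\theta$ a \textit{left divisor} of $\eta$.
\end{enumerate}

\section{The simple conservative realization}\label{s2}
Fix $\Theta=\sum\lambda^j\Theta_j\in\bS(\sM,\sN)$, and let $\cP$ be the
space of $\sM$-valued polynomials. For a realization $\tau$ of $\Theta$ and
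$p=\sum\lambda^ju_j\in\cP$ put $W_\tau p=\sum A^jBu_j$. Then
$\cR_\tau=W_\tau\cP$, and for $u\in\sM$
\begin{equation}\label{W}
\begin{split}
&W_\tau(Sp+u)=AW_\tau p+Bu,\\
&CW_\tau p+Du=y(p,u):=\Theta_0u+\textstyle\sum_j\Theta_{j+1}u_j .
\end{split}
\end{equation}
Note that $y(p,u)$ depends on $\Theta$ only.

Fix also a simple conservative realization of $\Theta$, with state space
$\sK$ and operator
$\bU=\left(\begin{smallmatrix}\bA&\bB\\ \bC&D\end{smallmatrix}\right)$, and
write $\bW$ for the corresponding map $\cP\to\sK$. Put
$\sK_+=(\sK^o)^\perp$ and $\sK_-=(\sK^c)^\perp$, so that
$\sK_+\cap\sK_-=\{0\}$. It is known (see \cite[Theorem 1.1]{Arl}) that
$\bA\uphar\sK_+$ and $\bA^*\uphar\sK_-$ are unilateral shifts, and that
\[
\f(\lambda)=P_\Omega(I-\lambda\bA)^{-1}\bB,\qquad
\Omega=\sK_+\ominus\bA\sK_+,
\]
is the right defect function of $\Theta$. This means that $\f$ is outer and
$\f^*\f$ is the largest minorant of $I-\Theta^*\Theta$ on the unit circle
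of the form $\chi^*\chi$ with $\chi$ in the Schur class.

Define $\pi:\sK\to H^2(\Omega)$ by $\pi^*(\lambda^n\omega)=\bA^n\omega$,
$\omega\in\Omega$. Then $\pi^*$ is an isometry onto $\sK_+$,
$\ker\pi=\sK^o$, $S^*\pi=\pi\bA^*$, and $(\pi k)(0)=P_\Omega k$. Put
\[
\Gamma=\pi\uphar\sK_-,\qquad \Pi=\pi\bW .
\]
Since $S^*\Gamma=\Gamma\bA^*\uphar\sK_-$, the operator $\Gamma$ is a Hankel
operator. It connects the two internal channels $\sK_-$ and $\sK_+$ of the
conservative system, cf.\ \cite{AN2}.

\begin{lemma}\label{cons}
\begin{enumerate}
\item $S^*\Pi(Sp+u)=\Pi p$ for $p\in\cP$, $u\in\sM$.
\item $\Pi\cP$ is dense in $H^2(\Omega)$, and $P_\Omega\bB\sM$ is dense in
$\Omega$.
\item For every $k\in\sK$,
\[
\inf\{\|\bA^nk+\bW p'\|:\ n\ge1,\ p'\in\cP,\ \deg p'<n\}\le\|\pi k\|.
\]
\item For $\theta\in\bS_0(\Omega)$ the form \eqref{q} satisfies
\begin{equation}\label{q2}
q_\theta(p)=\|\bW p\|^2-\|M_\theta^*\Pi p\|^2
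=\|P_{\sK^o}\bW p\|^2+\Delta_\theta[\Pi p].
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $f\in H^2(\Omega)$ we have $\bU(\pi^*f,0)=(\pi^*Sf,0)$. Since $\bU$
is unitary, $(\bA k+\bB u,\pi^*Sf)=(k,\pi^*f)$. Take $k=\bW p$.

(2) If $f\perp\Pi\cP$, then $\pi^*f\in\sK_+\cap\sK_-=\{0\}$. Next let
$\omega\in\Omega$ and $\bB^*\omega=0$. Then
$\bU^*(\omega,0)=(\bA^*\omega,0)$, so $\bC\bA^*\omega=0$ and
$\bA\bA^*\omega=\omega\in\sK_+$. Hence $\bA^*\omega\in\sK_+$ and
$\omega\in\bA\sK_+\cap\Omega=\{0\}$.

(3) Let $g\perp\bW p'$ for all $p'$ of degree less than $n$. For $j<n$ we
have $\bB^*\bA^{*j}g=0$, whence $\bU(\bA^{*(j+1)}g,0)=(\bA^{*j}g,0)$.
Therefore $\bA^{*n}g\in\sK_n:=\bigcap_{j<n}\ker\bC\bA^j$, and
$|(\bA^nk,g)|\le\|P_{\sK_n}k\|\,\|g\|$. So the infimum over $p'$ is at most
$\|P_{\sK_n}k\|$, which tends to $\|P_{\sK_+}k\|=\|\pi k\|$.

(4) We have $(\Pi p)(0)=\sum P_\Omega\bA^j\bB u_j=(M^*_{\wt\f}p)(0)$.
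Together with (1) this gives $\Pi p=M^*_{\wt\f}p$, by induction on the
degree. By unitarity of $\bU$,
\begin{equation}\label{bal}
\|\bW(Sp+u)\|^2=\|\bW p\|^2+\|u\|^2-\|y(p,u)\|^2 .
\end{equation}
Also $M^*_{\wt\Theta}(Sp+u)=SM^*_{\wt\Theta}p+y(p,u)$. Another induction
gives $\|\bW p\|^2=\|p\|^2-\|M^*_{\wt\Theta}p\|^2$, and \eqref{q2} follows.
\end{proof}

\section{Parametrization of storage forms}
Following the terminology of Willems, we call a nonnegative quadratic form
$q$ on $\cP$ a \textit{storage form} for $\Theta$ if
\[
d_q(p,u):=q(p)+\|u\|^2-q(Sp+u)-\|y(p,u)\|^2\ge0,\qquad p\in\cP,\ u\in\sM .
\]

\begin{theorem}\label{stor}
The map $\theta\mapsto q_\theta$ is a bijection of $\bS_0(\Omega)$ onto the
set of storage forms for $\Theta$. Moreover,
\begin{enumerate}
\item $q_\theta\le q_\eta$ if and only if $\theta$ is a left divisor of
$\eta$;
\item $\inf_ud_{q_\theta}(p,u)=0$ for all $p\in\cP$ if and only if
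$\ker\theta(0)=\{0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a quadratic form $q$ put $r(p)=\|\bW p\|^2-q(p)$. By \eqref{bal},
\begin{equation}\label{dr}
d_q(p,u)=r(Sp+u)-r(p).
\end{equation}
Let $q$ be a storage form. Every polynomial is obtained from $0$ by
finitely many steps $p\mapsto Sp+u$, so $r\ge0$. If $\deg p'<n$, then
\eqref{dr} and $q\ge0$ give
\[
r(p)\le r(S^np+p')\le\|\bA^n\bW p+\bW p'\|^2 .
\]
By Lemma~\ref{cons}(3), $r(p)\le\|\Pi p\|^2$. (This bound expresses the
optimality of the first restriction of a conservative system, see
\cite{AKP1}.) Since $\Pi\cP$ is dense, there is a unique $N\in[0,I]$ in
$H^2(\Omega)$ with $r(p)=N[\Pi p]$. Conversely, every $N\in[0,I]$ gives a
nonnegative form $q(p)=\|\bW p\|^2-N[\Pi p]$. For this form \eqref{dr} and
Lemma~\ref{cons}(1) yield
\begin{equation}\label{dN}
d_q(p,u)=\bigl((N-SNS^*)f,f\bigr),\qquad f=\Pi(Sp+u).
\end{equation}
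Thus storage forms correspond bijectively to the operators $N$ with
$0\le N\le I$ and $SNS^*\le N$.

These are exactly the operators $M_\theta M_\theta^*$. This is de Branges'
form of Beurling's theorem, and we recall the argument. Write
$N-SNS^*=JJ^*$ with an injective operator $J:\sE\to H^2(\Omega)$, and put
$\theta(\lambda)e=(Je)(\lambda)$. Since $S^{*n}\to0$ strongly,
$N=\sum_{n\ge0}S^nJJ^*S^{*n}$. So the row $(J,SJ,S^2J,\dots)$, which is
multiplication by $\theta$, is a contraction. Hence
$\theta\in\bS_0(\Omega)$ and $N=M_\theta M_\theta^*$. Conversely, if
$N=M_\theta M_\theta^*$ with $\theta$ reduced, then $N-SNS^*=JJ^*$ with the
injective operator $J=M_\theta\uphar\sE$. Such a factor $J$ is unique up to
a unitary operator on the right. In view of \eqref{q2}, the bijection is
established, and (1) follows from Leech's theorem.

For a constant $u$ the function $\Pi u$ is the constant $P_\Omega\bB u$,
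and $J^*\omega=\theta(0)^*\omega$ for constants $\omega$. So \eqref{dN}
becomes
\begin{equation}\label{dJ}
d_{q_\theta}(p,u)=\|J^*\Pi(Sp+u)\|^2
=\|J^*\Pi Sp+\theta(0)^*P_\Omega\bB u\|^2 .
\end{equation}
By Lemma~\ref{cons}(2), the infimum over $u$ is the squared distance from
$J^*\Pi Sp$ to $\cran\theta(0)^*$. It vanishes for all $p$ if and only if
$J^*\Pi\cP\subset\cran\theta(0)^*$. Since $J^*\Pi\cP$ is dense in $\sE$,
this means that $\ker\theta(0)=\{0\}$.
\end{proof}

\section{Passive controllable and minimal realizations}
For $\theta\in\bS_0(\Omega)$ define
\[
V_\theta:\cP\to\sK^o\oplus\cH(\theta),\qquad
V_\theta p=(P_{\sK^o}\bW p,\ \Delta_\theta\Pi p),
\]
and let $\sH_\theta$ be the closure of $V_\theta\cP$. By \eqref{repr} and
\eqref{q2}, $\|V_\theta p\|^2=q_\theta(p)$ and
\begin{equation}\label{pair}
\bigl(V_\theta p,(k,g)\bigr)=(\bW p,\,k+\pi^*g),\qquad
k\in\sK^o,\ g\in\cH(\theta).
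\end{equation}
Because $q_\theta$ is a storage form, the rule
\[
T_\theta(V_\theta p,u)=\bigl(V_\theta(Sp+u),\,y(p,u)\bigr)
\]
defines a contraction $\sH_\theta\oplus\sM\to\sH_\theta\oplus\sN$. Let
$\tau_\theta$ be the corresponding system. Comparison with \eqref{W} shows
that $W_{\tau_\theta}=V_\theta$ and that $\tau_\theta$ is a passive
controllable realization of $\Theta$.

With any controllable realization $\tau$ of $\Theta$, passive or not, we
associate the linear manifolds
\[
\begin{split}
&\cD_\tau=\{k\in\sK:\ \text{there is }x\in\sH\text{ with }
\bB^*\bA^{*n}k=B^*A^{*n}x\text{ for all }n\ge0\},\\
&\cG_\tau=\pi\cD_\tau\subset H^2(\Omega).
\end{split}
\]
By the Riesz theorem, $k\in\cD_\tau$ if and only if
$|(\bW p,k)|\le c\|W_\tau p\|$ for some $c$ and all $p\in\cP$. Taking $x=0$
shows that $\ran\Gamma\subset\cG_\tau$. Part (1) of the next lemma is
modeled on the criterion for absolute continuity in Ando's Lebesgue
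decomposition of positive operators \cite{Ando}.

\begin{lemma}\label{clos}
Let $\tau$ be a controllable realization of $\Theta$ and let
$\theta\in\bS_0(\Omega)$.
\begin{enumerate}
\item The closure of $\{(W_\tau p,V_\theta p):p\in\cP\}$ is the graph of an
operator if and only if $\cH(\theta)\cap\cG_\tau$ is dense in
$\cH(\theta)$.
\item If $\|W_\tau p\|^2\equiv q_\eta(p)$, then
$\cG_\tau=\cH(\eta)+\ran\Gamma$. In this case $q_\theta\le cq_\eta$ for
some $c$ if and only if $\cH(\theta)\subset\cG_\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\cZ$ be the set of $z\in\sK^o\oplus\cH(\theta)$ for which
$|(V_\theta p,z)|\le c_z\|W_\tau p\|$ on $\cP$. It is the domain of the
adjoint relation, so the closure is a graph if and only if $\cZ$ is dense.
By \eqref{pair},
\[
\cZ=\{(k,g)\in\sK^o\oplus\cH(\theta):\ k+\pi^*g\in\cD_\tau\}.
\]
For $v\in\sN$ we have
$(\bW p,\bA^{*n}\bC^*v)=(CA^nW_\tau p,v)$, so $\cD_\tau\cap\sK^o$ is dense
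in $\sK^o$. Thus $\overline\cZ\supset\sK^o\oplus\{0\}$, and $\cZ$ is dense
if and only if the second components of its elements are dense in
$\cH(\theta)$. Since $\ker\pi=\sK^o$, these components form the set
$\cH(\theta)\cap\cG_\tau$.

(2) Now $k\in\cD_\tau$ if and only if $(\bW p,k)\equiv(V_\eta p,z)$ for
some $z\in\sK^o\oplus\cH(\eta)$. By \eqref{pair} this gives
\[
\cD_\tau=\sK^o+\pi^*\cH(\eta)+\sK_- ,
\]
and the formula for $\cG_\tau$ follows. By the uniform boundedness
principle, $q_\theta\le cq_\eta$ for some $c$ if and only if $\cZ$ is the
whole space. Since $\sK^o\subset\cD_\tau$, this happens exactly when
$\cH(\theta)\subset\cG_\tau$.
\end{proof}

\begin{theorem}\label{main}
Let $\Theta\in\bS(\sM,\sN)$. Every passive controllable realization of
$\Theta$ is unitarily similar to $\tau_\theta$ for exactly one
$\theta\in\bS_0(\Omega)$. Moreover,
\begin{enumerate}
\item $\tau_\theta$ is minimal if and only if $\cH(\theta)\cap\ran\Gamma$
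is dense in $\cH(\theta)$ in the norm of $\cH(\theta)$;
\item $\tau_\theta$ and $\tau_\eta$ are similar if and only if
\[
\cH(\theta)+\ran\Gamma=\cH(\eta)+\ran\Gamma .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
A similarity between controllable realizations $\tau_1$, $\tau_2$ must send
$W_{\tau_1}p$ to $W_{\tau_2}p$. Conversely, if this rule defines a
boundedly invertible operator, it is a similarity by \eqref{W}. So the two
systems are unitarily similar when the forms $\|W_{\tau_i}p\|^2$ are equal,
similar when each is dominated by a multiple of the other, and only then.
For passive $\tau$ the form $\|W_\tau p\|^2$ is a storage form. Hence the
first assertion follows from Theorem~\ref{stor}, and (2) follows from
Lemma~\ref{clos}(2).

Let $A_\theta$, $C_\theta$ be the entries of $T_\theta$. Then
\[
C_\theta A_\theta^n(k,g)=\bC\bA^nk,\qquad (k,g)\in\sH_\theta,\ n\ge0 .
\]
Indeed, for $(k,g)=V_\theta p$ both sides equal $\sum_j\Theta_{n+j+1}u_j$,
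and the general case follows by continuity. Since $k\in\sK^o$, the vector
$(k,g)$ is unobservable if and only if $k=0$. Therefore $\tau_\theta$ is
observable if and only if the closure of
$\{(P_{\sK^o}\bW p,V_\theta p):p\in\cP\}$ is a graph. For the constant
parameter $I=I_\Omega$ we have $\cH(I)=\{0\}$ and
$W_{\tau_I}=P_{\sK^o}\bW$, so $\cG_{\tau_I}=\ran\Gamma$. Now
Lemma~\ref{clos}(1) with $\tau=\tau_I$ gives (1).
\end{proof}

The subspace $\cran\Gamma$ is $S^*$-invariant. By the Beurling--Lax--Halmos
theorem it equals $\cH(b)$ for an inner function $b\in\bS_0(\Omega)$, where
$b=0$ if $\ran\Gamma$ is dense. The last assertion of the next corollary is
due to Arov and Nudelman \cite{AN1,AN2}.

\begin{corollary}\label{ext}
The systems $\tau_I$ and $\tau_b$ are minimal. If $\tau_\theta$ is minimal,
then $q_I\le q_\theta\le q_b$, and so $\theta$ is a left divisor of $b$. If
$\ran\Gamma$ is closed, every left divisor of $b$ gives a minimal system.
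All minimal passive realizations of $\Theta$ are unitarily similar if and
only if $\Gamma=0$, and they are all similar if and only if $\ran\Gamma$ is
closed.
\end{corollary}
\begin{proof}
Minimality of $\tau_I$ and $\tau_b$, and the inequality $q_I\le q_\theta$,
are clear. Since $\Delta_b$ is the orthogonal projection onto
$\cran\Gamma$, the inclusion $\cH(\theta)\subset\cran\Gamma$ is equivalent
to $\Delta_\theta\le\Delta_b$, that is, to $q_\theta\le q_b$. By
Theorem~\ref{main}(1) this inclusion is necessary for minimality. If
$\ran\Gamma$ is closed, it is also sufficient and gives
$\cH(\theta)+\ran\Gamma=\ran\Gamma$. Finally, $\tau_I$ and $\tau_b$ are
unitarily similar only if $\Gamma=0$, and similar only if
$\ran\Gamma=\cran\Gamma$.
\end{proof}

\section{Solutions of the KYP inequality and of the Riccati equation}

\begin{theorem}\label{sol}
Let $\tau$ be a controllable realization of $\Theta\in\bS(\sM,\sN)$, not
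necessarily passive. The formula
\begin{equation}\label{X}
X_\theta[W_\tau p]=q_\theta(p),\qquad p\in\cP,
\end{equation}
defines a bijection $\theta\mapsto X_\theta$ from the set of
$\theta\in\bS_0(\Omega)$ for which $\cH(\theta)\cap\cG_\tau$ is dense in
$\cH(\theta)$ onto the set of core solutions of \eqref{kyp}. Moreover,
\begin{enumerate}
\item $X_\theta$ satisfies the Riccati equation if and only if
$\ker\theta(0)=\{0\}$;
\item if $\tau$ is minimal, then ${\rm RI}^\circ_\tau$ consists of the
$X_\theta$ with $\cH(\theta)\cap\ran\Gamma$ dense in $\cH(\theta)$, and
${\rm RE}^\circ_\tau$ consists of those among them with
$\ker\theta(0)=\{0\}$;
\item if $\tau$ is passive, and so unitarily similar to some $\tau_\eta$,
then the bounded solutions are the $X_\theta$ with
$\cH(\theta)\subset\cH(\eta)+\ran\Gamma$, and the solutions in $[0,I]$ are
the $X_\theta$ with $\theta$ a left divisor of $\eta$.
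\end{enumerate}
\end{theorem}
\begin{proof}
If $X$ is a solution, then $X[W_\tau p]$ is a storage form by \eqref{W}. So
it equals $q_\theta$ for a unique $\theta$. Since $X^{1/2}$ is closed, the
closure of $\{(W_\tau p,V_\theta p)\}$ is a graph, and
Lemma~\ref{clos}(1) gives the density condition. A core solution is
determined by its values on $\cR_\tau$.

Conversely, let the density condition hold, and let $Z$ be the closure of
the operator $W_\tau p\mapsto V_\theta p$. Put $X=Z^*Z$. Then $\cR_\tau$ is
a core for $X^{1/2}$, \eqref{X} holds, and \eqref{kyp} holds for
$x\in\cR_\tau$. Let $x_n\in\cR_\tau$ converge to $x$ in the graph norm of
$X^{1/2}$. Since $X[A(x_n-x_m)]\le X[x_n-x_m]$, we get $Ax\in\dom X^{1/2}$
and $Ax_n\to Ax$ in the graph norm. Hence \eqref{kyp} holds on
$\dom X^{1/2}$.

(1) The function $x\mapsto\inf_ud_X(x,u)^{1/2}$ is a seminorm dominated by
$\|X^{1/2}x\|$. It therefore vanishes if and only if it vanishes on
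$\cR_\tau$, and Theorem~\ref{stor}(2) applies.

(2) For $X=X_\theta$ we have $W_{\tau_X}=X^{1/2}W_\tau$. This map has dense
range, because $\cR_\tau$ is a core and $\ker X=\{0\}$. So $\tau_X$ is
unitarily similar to $\tau_\theta$. Apply Theorem~\ref{main}(1), and recall
that $\ran\Gamma\subset\cG_\tau$.

(3) This follows from Lemma~\ref{clos}(2) and Theorem~\ref{stor}(1).
\end{proof}

\begin{remark}
For minimal $\tau$ the least and the greatest elements of
${\rm RI}^\circ_\tau$ are $X_I$ and $X_b$. The first one always solves the
Riccati equation, as was shown in \cite{Arl,AKP3}. The second one does so
if and only if $\ker b(0)=\{0\}$.
\end{remark}

\begin{remark}
The function $\eta$ in part (3) can be read off from $T$. By \eqref{dJ},
$\|D_T(W_\tau p,u)\|=\|J^*\Pi(Sp+u)\|$, where $J=M_\eta\uphar\sE$. So $\sE$
can be identified with $\sD_T$ in such a way that the two vectors coincide.
Taking monomials for $Sp+u$ we obtain
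\[
D_T\begin{pmatrix}\lambda(I-\lambda A)^{-1}B\\ I\end{pmatrix}
=\wt\eta(\lambda)\f(\lambda).
\]
\end{remark}

The next corollary shows when inner parameters suffice for the Riccati
equation in the case of finitely many inputs.

\begin{corollary}
Let $\tau$ be passive and controllable, with parameter $\eta$.
\begin{enumerate}
\item If $\eta\eta^*=I$ a.e.\ on the unit circle and $\dim\sM<\infty$, then
the solutions of the Riccati equation in $[0,I]$ correspond to the square
inner left divisors $\theta$ of $\eta$ with $\det\theta(0)\ne0$.
\item If $\eta\eta^*\ne I$ on a set of positive measure, then the Riccati
equation has a continuum of solutions in $[0,I]$ whose parameters are not
inner.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Lemma~\ref{cons}(2), $\dim\Omega<\infty$. If $\eta=\theta\alpha$,
then $\theta\theta^*=I$ a.e., so $\dim\sE\ge\dim\Omega$. Injectivity of
$\theta(0)$ gives the opposite inequality, so $\theta$ is square and inner.

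(2) A bounded, uniformly positive operator weight on the circle has the
form $\chi\chi^*$ with $\chi$ and $\chi^{-1}$ bounded and holomorphic in
the disk \cite{RR}. For $0<t<1$ factor in this way
$(1-t)I+t\eta\eta^*=\theta_t\theta_t^*$. Since
$\eta\eta^*\le\theta_t\theta_t^*\le I$, both $\theta_t$ and
$\theta_t^{-1}\eta$ belong to the Schur class. The operators $\theta_t(0)$
are invertible, and the weights $\theta_t\theta_t^*$ differ from each other
and from $I$.
\end{proof}

\begin{example}
Let $\Theta(\lambda)=e^\lambda/3$. Then $\|\Theta\|_\infty<1$, so
$\dim\Omega=1$ and $\bW$ extends to an isomorphism of $H^2$ onto $\sK^c$.
For $f=\sum\lambda^jf_j\in H^2$ we have
$\bC\bA^n\bW f=\sum_j\Theta_{n+j+1}f_j$. An entire function which is not a
polynomial is cyclic for $S^*$ \cite{DSS}. Applied to $S^*\Theta$, this
gives $\sK^c\cap\sK_+=\{0\}$, that is, $\Gamma$ has dense range. The same
argument for the adjoint system gives $\ker\Gamma=\{0\}$.

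Let $\tau$ be the system with parameter $b=0$. It is passive and minimal,
and every $\theta\in\bS_0(\Omega)$ gives a solution $X_\theta\in[0,I]$. If
$\theta$ is scalar, $\|\theta\|_\infty<1$ and $\theta(0)\ne0$, then
$\cH(\theta)=H^2$ with an equivalent norm, so
$X_\theta\in{\rm RE}^\circ_\tau$. The constants $\theta=\sqrt t$ give the
operators $tX_{\min}+(1-t)I$. Thus the whole segment joining the two
extremal elements of ${\rm RI}^\circ_\tau$ consists of solutions of the
Riccati equation.

Now take $\theta(\lambda)=(\lambda-a)/(1-\bar a\lambda)$ with $0<|a|<1$.
The space $\cH(\theta)$ is spanned by an eigenvector $g$ of $S^*$. If
$g=\Gamma k$, then injectivity of $\Gamma$ makes $k$ an eigenvector of the
shift $\bA^*\uphar\sK_-$, which is impossible. So $X_\theta$ is a
contractive solution of the Riccati equation outside ${\rm RI}^\circ_\tau$.
In particular, the condition in Theorem~\ref{main}(1) cannot be replaced by
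$\cH(\theta)\subset\cran\Gamma$.
\end{example}

\section{Uniqueness of the solution}
From now on $\tau$ is an arbitrary passive system; neither controllability
nor observability is assumed. The map \eqref{Rdef} sends $[0,I]$ into
itself, and the variational formula for the shorted operator gives
\[
R(X)[x]=\sup_{u\in\sM}\{X[Ax+Bu]+\|Cx+Du\|^2-\|u\|^2\}.
\]
So $R$ is monotone. On $[0,I]$, \eqref{kyp} means $R(X)\le X$ and
\eqref{ric} means $R(X)=X$. By iteration,
\begin{equation}\label{Rn}
R^n(X)[x]=\sup\Bigl\{X[x_n]+\sum_{j<n}\bigl(\|y_j\|^2-\|u_j\|^2\bigr)\Bigr\},
\end{equation}
where the supremum is over all trajectories with $x_0=x$. As in
\cite[Theorem 8.1]{Arl}, $R^n(0)$ increases to an operator
$X_{\min}\in[0,I]$. Interchanging two suprema gives
$R(X_{\min})=X_{\min}$. Summing \eqref{kyp} along trajectories shows that
$X_{\min}[x]\le X[x]$ on $\dom X^{1/2}$ for every solution $X$, bounded or
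not. Put $Y=I-X_{\min}$.

The entries of the contraction $T$ have the form (see
\cite[Theorem 3.1]{Arl} and the references there)
\[
A=-FD^*G+D_{F^*}LD_G,\qquad B=FD_D,\qquad C=D_{D^*}G,
\]
with uniquely determined contractions $F:\sD_D\to\sH$,
$G:\sH\to\sD_{D^*}$ and $L:\sD_G\to\sD_{F^*}$. By \cite[Section 3]{Arl},
the restrictions to $\sH$ of the shorted operators $(D^2_T)_\sH$,
$(D^2_{T^*})_\sH$, $(D^2_{P_\sN T})_\sH$, $(D^2_{P_\sM T^*})_\sH$ are,
respectively,
\begin{equation}\label{short}
D_GD_L^2D_G,\qquad D_{F^*}D^2_{L^*}D_{F^*},\qquad D_G^2,\qquad D^2_{F^*}.
\end{equation}
Consider the following two conditions.
\begin{itemize}
\item[(U)] The only bounded sequence $\{w_j\}_{j\ge0}$ in $\sD_{F^*}$ with
\[
D_{F^*}w_j=D_GL^*w_{j+1}\quad(j\ge0),\qquad\sum_j\|F^*w_j\|^2<\infty
\]
is the zero sequence.
\item[(U$_*$)] The only bounded sequence $\{w_j\}_{j\ge0}$ in $\sD_G$ with
\[
D_Gw_j=D_{F^*}Lw_{j+1}\quad(j\ge0),\qquad\sum_j\|Gw_j\|^2<\infty
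\]
is the zero sequence.
\end{itemize}

\begin{theorem}\label{uniq}
Let $\tau$ be a passive system.
\begin{enumerate}
\item The identity is the only solution of the KYP inequality in $[0,I]$ if
and only if $(D_T^2)_\sH=0$ and {\rm(U)} holds. The same conditions are
necessary and sufficient for the set of solutions of the Riccati equation
in $[0,I]$ to be $\{I\}$.
\item The identity is the only solution of the KYP inequality, bounded or
not, if and only if $(D_T^2)_\sH=0$, $(D_{T^*}^2)_\sH=0$, and both
{\rm(U)} and {\rm(U$_*$)} hold.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Both uniqueness properties are equivalent to $Y=0$. Put $K=LD_G$,
regarded as an operator in $\sH$, so that $K^*=D_GL^*P_{\sD_{F^*}}$. The
operator
\[
\cJ=\begin{pmatrix}D_{F^*}&F\\-F^*&D_F\end{pmatrix}
\]
is unitary in $\sH\oplus\sD_D$. For $x\in\sH$ and $h\in\sD_D$ write
$(x',e)=\cJ(Kx,h)$. If $h=D_Du-D^*Gx$, then $x'=Ax+Bu$ and
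$\|Cx+Du\|^2+\|h\|^2=\|Gx\|^2+\|u\|^2$. Hence
\begin{equation}\label{loss}
\|x\|^2+\|u\|^2-\|x'\|^2-\|Cx+Du\|^2=\|D_LD_Gx\|^2+\|e\|^2 .
\end{equation}
For fixed $x$ such vectors $h$ are dense in $\sD_D$. So the equation
$R(X_{\min})=X_{\min}$ reads
\begin{equation}\label{Y}
Y[x]=\|D_LD_Gx\|^2+\inf_{h\in\sD_D}\{Y[x']+\|e\|^2\}.
\end{equation}
In particular, $Y\ne0$ if $(D^2_T)_\sH\ne0$.

Suppose that (U) fails for a sequence $\{w_j\}$, and put $f_j=K^*w_j$. Then
$f_{j+1}=D_{F^*}w_j$ is nonzero for some $j$. After discarding initial
terms we may assume that $f_0\ne0$. Since $\cJ$ is unitary and
$\cJ(w_j,0)=(f_{j+1},-F^*w_j)$, along every trajectory we have
\[
(x_j,f_j)=(Kx_j,w_j)=(x_{j+1},f_{j+1})-(e_j,F^*w_j).
\]
Let $c=\sup_j\|f_j\|^2+\sum_j\|F^*w_j\|^2$. Summation, the Schwarz
inequality and \eqref{loss} give
\[
|(x_0,f_0)|^2\le c\Bigl(\|x_n\|^2+\sum_{j<n}\|e_j\|^2\Bigr)
\le c\Bigl(\|x_0\|^2-\sum_{j<n}\bigl(\|y_j\|^2-\|u_j\|^2\bigr)\Bigr).
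\]
Take the infimum over the inputs and let $n\to\infty$. By \eqref{Rn},
$|(x_0,f_0)|^2\le cY[x_0]$ for all $x_0$, and so $Y\ne0$.

Conversely, let $(D^2_T)_\sH=0$ and $Y\ne0$. Choose $g_0$ with
$f_0=Y^{1/2}g_0\ne0$. Suppose that $f_j=Y^{1/2}g_j$ has been constructed.
By \eqref{Y},
\[
|(x,f_j)|^2\le\|g_j\|^2\bigl(\|Y^{1/2}x'\|^2+\|e\|^2\bigr),\qquad
x\in\sH,\ h\in\sD_D .
\]
By the Riesz theorem there are $g_{j+1}\in\sH$ and $v_j\in\sD_D$ such that,
with $f_{j+1}=Y^{1/2}g_{j+1}$,
\[
(x,f_j)=(x',f_{j+1})+(e,v_j),\qquad
\|g_{j+1}\|^2+\|v_j\|^2\le\|g_j\|^2 .
\]
Write $(f_{j+1},v_j)=\cJ(w_j,s_j)$. Then $(x,f_j)=(Kx,w_j)+(h,s_j)$ for all
$x$ and $h$. Hence $s_j=0$ and
\[
f_j=K^*w_j,\qquad f_{j+1}=D_{F^*}w_j,\qquad v_j=-F^*w_j .
\]
Moreover, $\|w_j\|^2=\|f_{j+1}\|^2+\|v_j\|^2\le\|g_0\|^2$ and
$\sum\|v_j\|^2\le\|g_0\|^2$. The subspace $\sD_{F^*}$ reduces $FF^*$, so
the sequence $P_{\sD_{F^*}}w_j$ satisfies all the requirements in (U). It
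is nonzero because $f_0\ne0$. Thus (U) fails.

(2) The parameters of $T^*$ are $G^*$, $F^*$, $L^*$ in place of $F$, $G$,
$L$. By (1), the stated conditions mean that the least solutions $X_{\min}$
for $T$ and $Z_{\min}$ for $T^*$ both equal $I$. Recall that an injective
$X$ is a solution for $T$ if and only if $X^{-1}$ is a solution for $T^*$
\cite{AKP2}, \cite[Section 5]{Arl}. If $X_{\min}=Z_{\min}=I$, then every
solution satisfies $X\ge I$ and $X^{-1}\ge I$, so $X=I$. Otherwise one of
the solutions $(I+X_{\min})/2$ and $2(I+Z_{\min})^{-1}$ differs from $I$.
\end{proof}

\begin{remark}
By \eqref{short}, the hypotheses of Theorem~\ref{old}(3) say that $L$ is an
isometry and $\ran D_G\cap\ran D_{F^*}\subset D_{F^*}\ker L^*$. Then every
solution of the recursion in (U) lies in $\ker L^*$, and hence vanishes.
Thus Theorem~\ref{old}(3) is a case in which (U) holds without any use of
boundedness or summability. Theorem~\ref{uniq} also covers
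\cite[Example 6.5]{Arl}, where that sufficient condition fails. There
$G^*G=FF^*=\alpha I$ with $0<\alpha<1$, and $L$ is unitary. Both recursions
preserve the norm, so the summability conditions force $w_j=0$.
\end{remark}

\section{Approximation of the minimal solution}

\begin{theorem}\label{iter}
Let $\tau$ be a passive system, $X\ge0$ and $\|X\|<1$. Then $R^n(X)$
converges strongly to $X_{\min}$ if and only if
\begin{equation}\label{basin}
\limsup_{n\to\infty}X[A^nx]\le X_{\min}[x]\qquad\text{for all }x\in\sH .
\end{equation}
The condition remains necessary when $\|X\|=1$.
\end{theorem}
\begin{proof}
The zero input in \eqref{Rn} gives $R^n(X)[x]\ge X[A^nx]$, which proves
necessity. For the trajectory with initial state $x$ and input
$u=\{u_j\}$ put $\delta_n(x,u)=\sum_{j<n}d_{X_{\min}}(x_j,u_j)$ and
\[
E_n(x,u)=X_{\min}[x_n]+\delta_n(x,u)
=X_{\min}[x]+\sum_{j<n}\bigl(\|u_j\|^2-\|y_j\|^2\bigr).
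\]
Both $\delta_n$ and $E_n$ are nonnegative quadratic forms in $(x,u)$, and
\begin{equation}\label{gap}
R^n(X)[x]-X_{\min}[x]=\sup_u\{X[x_n]-E_n(x,u)\}.
\end{equation}
If $z_n$ is the state produced from $0$ by an input $v$, then by passivity
\begin{equation}\label{zero}
\|z_n\|^2\le E_n(0,v).
\end{equation}

Assume \eqref{basin}, and fix $x$ and $\e>0$. Since $R^n(0)\to X_{\min}$,
formula \eqref{gap} with $X=0$ provides $m$ and $u_0,\dots,u_{m-1}$ with
$E_m(x,u)\le\e$. Put $u_j=0$ for $j\ge m$. Then $E_n(x,u)$ does not
increase for $n\ge m$, and $x_n=A^{n-m}x_m$. Therefore
\begin{equation}\label{good}
E_n(x,u)\le\e\quad(n\ge m),\qquad
\limsup_nX[x_n]\le X_{\min}[x_m]\le\e .
\end{equation}
Write an arbitrary input as $u+v$; it produces the state $x_n+z_n$. Let
$c=\|X\|^{1/2}$ and $s=E_n(0,v)^{1/2}$. For all large $n$, independently of
$v$, \eqref{zero} and \eqref{good} give
\[
X[x_n+z_n]^{1/2}\le2\sqrt\e+cs,\qquad E_n(x,u+v)^{1/2}\ge s-\sqrt\e .
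\]
So $X[x_n+z_n]-E_n(x,u+v)$ is nonpositive if $s\ge3\sqrt\e/(1-c)$, and is
at most $9\e/(1-c)^2$ otherwise. As $\e$ is arbitrary, \eqref{gap} yields
$\limsup_nR^n(X)[x]\le X_{\min}[x]$. Consequently the nonnegative operators
$R^n(X)-R^n(0)$ tend to zero weakly, and hence strongly.
\end{proof}

\begin{corollary}
If $(I-X_{\min})A^n\to0$ strongly, in particular if $A^n\to0$ strongly,
then $R^n(X)\to X_{\min}$ strongly for every $X\ge0$ with $\|X\|<1$.
Otherwise this convergence fails for every boundedly invertible
$X\in[0,I]$.
\end{corollary}
\begin{proof}
If $Y[A^nx]\to0$, then \eqref{basin} follows from
\[
X[A^nx]\le Y[A^nx]+X_{\min}[A^nx]\le Y[A^nx]+X_{\min}[x].
\]
Conversely, let \eqref{basin} hold for some $X\ge tI$, $t>0$. Fix $x$ and
$\e>0$. The series $\sum_jd_{X_{\min}}(A^jx,0)$ converges. Replacing $x$ by
$A^lx$ with large $l$ does not change $\limsup_nY[A^nx]$, so we may assume
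that $\delta_n(x,0)\le\e$ for all $n$. Choose $u$ as in \eqref{good} and
write $x_n=A^nx+z_n$. Then $\limsup_n\|x_n\|^2\le\e/t$. For large $n$,
\eqref{zero} and the triangle inequality for $\delta_n^{1/2}$ give
$Y[z_n]\le\delta_n(0,u)\le4\e$. Hence
\[
\limsup_nY[A^nx]^{1/2}\le(t^{-1/2}+2)\sqrt\e ,
\]
and so $YA^n\to0$ strongly.
\end{proof}

\begin{example}
The assumption $\|X\|<1$ in Theorem~\ref{iter} cannot be dropped. Take the
scalar case of \cite[Example 8.3]{Arl}: $D=0$, $L=1$ and $0<G<F<1$. Then
$|A|<1$, so \eqref{basin} holds for $X=1$. Since $(D_T^2)_\sH=0$, we have
$R(1)=1$. But the sequence $w_j=(D_{F^*}/D_G)^j$ violates (U), and
therefore $X_{\min}\ne1$.
\end{example}

\end{document}
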